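\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sph}{\mathbf{S}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\x}{\times}
\newcommand{\ul}{\underline}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Twisted orbits and non-negative curvature]{Exotic $7$-spheres, twisted orbits and non-negative sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

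\begin{abstract}
A short proof is given of the theorem of Goette, Kerin and Shankar that every exotic $7$-sphere carries an $\SO(3)$-invariant metric of non-negative sectional curvature. The spheres which are not $\sph^3$-bundles over $\sph^4$ are obtained from the round sphere by regluing a tube around one orbit of a linear $\sph^3$ action. Their Eells-Kuiper invariants are then read off from a $2\x2$ intersection matrix.
\end{abstract}

\maketitle

A \emph{homotopy $7$-sphere} is a closed, smooth manifold homotopy equivalent to $\sph^7$, and it is \emph{exotic} if it is not diffeomorphic to $\sph^7$. Up to oriented diffeomorphism, the homotopy $7$-spheres form a cyclic group of order $28$ \cite{KM}, whose elements are distinguished by the Eells-Kuiper invariant $\mu$ \cite{EK}. Ten of the fourteen unoriented exotic types are \emph{Milnor spheres}, the $\sph^3$-bundles over $\sph^4$ of \cite{Mi1}. Non-negative curvature was found on one of these by Gromoll and Meyer \cite{GM}, and on all ten by Grove and Ziller \cite{GZ}. Goette, Kerin and Shankar \cite{GKS} dealt with the other four, and the purpose of this article is to give a simple proof of their main theorem.

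\begin{theorem}[\cite{GKS}]\label{T:A}
Every exotic $7$-sphere has a Riemannian metric of non-negative sectional curvature which is invariant under an effective action of $\SO(3)$.
\end{theorem}

In \cite{GKS}, the Grove-Ziller examples are enlarged to a six-parameter family $M^7_{\ul a,\ul b}$. The metrics come at once from \cite{GZ}, and the work lies in recognising the manifolds. This is done by a series of spectral-sequence computations, followed by the evaluation of $\mu$ through adiabatic limits of $\eta$-invariants over an orbifold, as developed in \cite{Go}. More recently, He, Liu and Yau \cite{HLY} have given a construction of positively curved metrics on all homotopy $7$-spheres. It starts from the two-disk models of Dur\'an, P\"uttmann and Rigas \cite{DPR}, and requires curvature estimates for a connection metric and for a doubly warped product, a comparison of their boundary geometries and a gluing theorem. The argument below does not give positive curvature, but it needs neither spectral geometry nor any new curvature estimate.

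Only two one-parameter subfamilies of the manifolds of \cite{GKS} are used, namely
$$
M_l = M^7_{(1,1,-3),(1,l,l)} \quad\text{and}\quad N_l = M^7_{(-3,-3,1),(1,l,l)}, \qquad l\equiv1 \bmod 4 .
$$
Their definition is recalled in Subsection \ref{SS:def}.

\begin{theorem}\label{T:B}
The manifolds $M_l$ and $N_l$ are homotopy spheres with $\SO(3)$-invariant metrics of non-negative sectional curvature. There is a sign $\ve\in\{\pm1\}$, independent of $l$, such that, with $t=(l^2-1)/8$,
$$
28\,\mu(M_l)=\pm\frac{t(t-1)}2 \quad\text{and}\quad 28\,\mu(N_l)=\pm\frac{9\,t(t+\ve)}2 \quad\text{in } \Z_{28}.
$$
\end{theorem}

Theorem \ref{T:A} follows by elementary arithmetic, whichever value $\ve$ has.

The $M_l$ are Milnor spheres, and what is said about them is due to Grove and Ziller and to Eells and Kuiper. The $N_l$ are the homotopy spheres singled out in \cite[Cor.\ D]{GKS}. The new step is the way in which they are recognised. The manifold $N_1$ is the unit sphere in the irreducible $8$-dimensional real representation of $\sph^3$, and $N_l$ differs from it only by a twist along one free orbit. Consequently, $N_l$ bounds an $8$-disk with two $4$-handles attached. This coboundary is a variant of Milnor's plumbing \cite{Mi2}; surgery along a fibre is also used to compute Eells-Kuiper invariants, in dimension $11$, in \cite{DHZ}. No result of \cite{GKS} is assumed, and the formulae given there for the full six-parameter family are neither needed nor reproved.

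The article has three sections. Section \ref{S:prelim} states the results which are quoted. In Section \ref{S:con}, the manifolds and their metrics are constructed, and $N_l$ is described as a twisted round sphere. Section \ref{S:EK} contains the computation of $\mu(N_l)$ and the proofs of both theorems.

\section{Preliminaries}\label{S:prelim}

\subsection{Cohomogeneity-one manifolds}\label{SS:cohom}

Let $H\subseteq K_\pm\subseteq G$ be compact Lie groups such that $K_\pm/H$ are circles. Then $K_\pm$ acts orthogonally on the unit disk $\DD^2\subseteq\C$, transitively on its boundary and with isotropy group $H$ at $1$. This \emph{group diagram} determines the closed $G$-manifold
\begin{equation}\label{E:cohom}
(G\x_{K_-}\DD^2)\cup_{G/H}(G\x_{K_+}\DD^2),
\end{equation}
in which the points $[g,1]$ of the two halves are identified. Conversely, suppose that $G$ acts isometrically on a closed, connected manifold with an orbit of codimension one. If a geodesic segment orthogonal to the orbits has isotropy group $H$ at its interior points and $K_\pm$ at its ends, then the manifold is equivariantly diffeomorphic to \eqref{E:cohom}; see \cite[Sec.\ 1]{GZ}.

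\begin{thm}[{\cite[Thm.\ E]{GZ}}]\label{T:GZ}
Every manifold of the form \eqref{E:cohom} has a $G$-invariant metric of non-negative sectional curvature.
\end{thm}

\subsection{The Eells-Kuiper invariant}

Let an oriented homotopy $7$-sphere $\Sigma$ bound a compact spin manifold $W$. Fix a basis of $H_4(W;\Q)$, let $A$ be the intersection matrix, and let $p$ be the column vector of the values of $p_1(W)$ on the basis. Then
\begin{equation}\label{E:mu}
\mu(\Sigma)=\frac{p^TA^{-1}p-4\operatorname{sign}(A)}{2^7\cdot7}\in\Q/\Z .
\end{equation}
Below, $\sph^3$ is the group of unit quaternions.

\begin{thm}[\cite{EK,KM,Mi1}]\label{T:EK}
The invariant $28\mu$ is a bijection from the oriented diffeomorphism classes of homotopy $7$-spheres to $\Z_{28}$, and it changes sign with the orientation. The $\sph^3$-bundle over $\sph^4$ with clutching map $(x,v)\mapsto(x,x^tvx^{1-t})$, $x,v\in\sph^3$, is a homotopy sphere with $28\mu=\pm t(t-1)/2$.
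\end{thm}

\subsection{Bundles over \texorpdfstring{$\sph^4$}{the 4-sphere}}\label{SS:bundles}

A principal $\sph^3$-bundle over $\sph^4$ is classified by the degree of its clutching function. Up to a universal sign, this is its \emph{Euler number}, the second Chern number of the associated $\C^2$-bundle. The map $x\mapsto x^t$ has degree $t$.

A real representation of $\sph^3$ has \emph{rotation numbers} $n_1,\dots,n_m$ if $e^{i\theta}$ rotates $m$ orthogonal planes through the angles $n_1\theta,\dots,n_m\theta$ and fixes their complement. Used as a clutching function, it gives a vector bundle over $\sph^4$ with
\begin{equation}\label{E:p1}
p_1=(n_1^2+\dots+n_m^2)\,\gamma ,
\end{equation}
where the generator $\gamma\in H^4(\sph^4;\Z)$ does not depend on the representation. Indeed, the bundle is associated to the Hopf bundle, and $p_1$ can be computed by means of the isomorphism $H^4(B\sph^3;\Z)\to H^4(B\sph^1;\Z)$. Recall also that $p_1$ is additive under pointwise multiplication of clutching functions.

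\section{Construction and curvature}\label{S:con}

\subsection{The manifolds \texorpdfstring{$M_l$ and $N_l$}{M and N}}\label{SS:def}

The construction in this subsection is that of \cite{GZ,GKS}. Consider the subgroups
$$
Q=\{\pm1,\pm i,\pm j,\pm k\},\qquad K_-=\{e^{i\theta}\}\cdot Q,\qquad K_+=\{e^{j\theta}\}\cdot Q
$$
of $\sph^3$. For $r\equiv1 \bmod 4$, let $\kappa\mapsto\kappa_r$ be the endomorphism of $K_\pm$ which is the identity on $Q$ and the $r$-th power on the identity component.

Let $\ul a$ be $(1,1,-3)$ or $(-3,-3,1)$, and let $\ul b=(1,l,l)$ with $l\equiv1 \bmod 4$. Embed $K_-$ in $G=\sph^3\x\sph^3\x\sph^3$ by $\kappa\mapsto(\kappa_{a_1},\kappa_{a_2},\kappa_{a_3})$, and embed $K_+$ in the same way using $\ul b$. Both embeddings are diagonal on $H=Q$, so \eqref{E:cohom} defines a $10$-dimensional $G$-manifold $P$. Its quotient by $\{1\}\x\Delta\sph^3$ is $M_l$ for the first choice of $\ul a$, and $N_l$ for the second.

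In the coordinates $(g,y)=(g_1,\bar g_2g_3)$ on $(\{1\}\x\Delta\sph^3)\backslash G$, the two halves of this quotient are $(\sph^3\x\sph^3\x\DD^2)/K_\pm$, where
\begin{equation}\label{E:halves}
\kappa\cdot(g,y,z)=(g\,\bar\kappa_{c_1},\ \kappa_{c_2}\,y\,\bar\kappa_{c_3},\ \kappa\cdot z),
\end{equation}
with $\ul c=\ul a$ for $K_-$ and $\ul c=\ul b$ for $K_+$.

\begin{lem}\label{L:curv}
The spaces $M_l$ and $N_l$ are smooth manifolds. Each has a metric of non-negative sectional curvature with an effective, isometric $\SO(3)$ action.
\end{lem}

\begin{proof}
The group $\{1\}\x\Delta\sph^3$ acts freely on $P$ precisely when the actions \eqref{E:halves} are free. If $\kappa$ fixes a point, then $\kappa_{c_1}=1$, so $\kappa=1$ if $c_1=1$. In the remaining case $\ul c=(-3,-3,1)$, one has $\kappa_{c_2}=1$ as well, and the second coordinate gives $\kappa=\kappa_{c_3}=1$.

By O'Neill's formula \cite{ON}, the metric on $P$ from Theorem \ref{T:GZ} induces a non-negatively curved metric on the quotient, and the first factor of $G$ acts on it isometrically. This action is non-trivial, since on the common boundary of the halves it covers left multiplication on $\sph^3/Q$. The central element $(-1,-1,-1)\in H$ acts trivially on $P$, so $(-1,1,1)$ acts trivially on the quotient. As $\SO(3)$ is simple, it acts effectively.
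\end{proof}

\subsection{The Grove-Ziller bundles}

The diagram $Q\subseteq K_\pm\subseteq\sph^3$ describes the action of $\sph^3$ on the unit sphere of traceless, symmetric $3\x3$ matrices \cite[Sec.\ 3]{GZ}. Thus $\sph^4=B_-\cup B_+$, where $B_\pm=\sph^3\x_{K_\pm}\DD^2$. For $r\equiv1\bmod4$, let $E_r^\pm\to B_\pm$ be the principal $\sph^3$-bundle
$$
E_r^\pm=(\sph^3\x\sph^3\x\DD^2)/K_\pm,\qquad \kappa\cdot(g,u,z)=(g\bar\kappa,\ \kappa_ru,\ \kappa\cdot z),
$$
with $\sph^3$ acting on $u$ from the right. Over $\partial B_\pm=\sph^3/Q$ these bundles all coincide, so there are principal bundles $E_{r,s}=E_r^-\cup E_s^+$ over $\sph^4$. The next lemma is from \cite[Sec.\ 3]{GZ}; a direct proof is included.

\begin{lem}\label{L:euler}
For a suitable orientation of $\sph^4$, the Euler number of $E_{r,s}$ is $(s^2-r^2)/8$ for all $r,s$.
\end{lem}

\begin{proof}
Write $\bar g\,dg=\sigma_1i+\sigma_2j+\sigma_3k$, so that
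$$
\sigma_1\wedge d\sigma_1=\sigma_2\wedge d\sigma_2=-2\,\sigma_1\wedge\sigma_2\wedge\sigma_3 .
$$
The forms $\sigma_1i$ and $\sigma_2j$ are connections on the principal $K_\mp$-bundles $\sph^3\x\DD^2\to B_\mp$. They induce the connections $r\sigma_1i$ on $E_r^-$ and $s\sigma_2j$ on $E_s^+$, whose second Chern forms vanish, since they are pulled back from the surfaces $\sph^3/K_\mp$. Insert a collar $[-1,1]\x\sph^3/Q$ between the halves and join these connections by
$$
f(\tau)\,\sigma_1i+h(\tau)\,\sigma_2j .
$$
Here $f=r$ near $-1$ and $f=0$ on $[0,1]$, while $h=0$ on $[-1,0]$ and $h=s$ near $1$. On each half of the collar the connection is abelian, so its second Chern form is
$$
-\frac{d(f\sigma_1)^2+d(h\sigma_2)^2}{4\pi^2}=\frac{(f^2+h^2)'}{2\pi^2}\,d\tau\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3 .
$$
Since $\sph^3/Q$ has volume $2\pi^2/8$, the integral is $(s^2-r^2)/8$.
\end{proof}

From now on, $t=(l^2-1)/8$.

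\begin{prop}\label{P:milnor}
The manifold $M_l$ is a homotopy sphere with $28\mu(M_l)=\pm t(t-1)/2$.
\end{prop}

\begin{proof}
By \eqref{E:halves}, $M_l$ is the bundle over $\sph^4$ associated to the fibre product of $E_{1,l}$ and $E_{-3,l}$ by the action $(u,u')\cdot v=uv\bar u'$ on $\sph^3$. These bundles have Euler numbers $t$ and $t-1$. For a suitable parametrisation of the equator, the clutching map of $M_l$ is therefore $(x,v)\mapsto(x,x^tvx^{1-t})$, and Theorem \ref{T:EK} applies.
\end{proof}

\subsection{The manifold \texorpdfstring{$N_1$}{N1} is the standard sphere}

For $N_1$ one has $c_1=c_2$ on both halves. The substitution $w=gy$ turns \eqref{E:halves} into
$$
\kappa\cdot(g,w,z)=(g\,\bar\kappa_{c_1},\ w\,\bar\kappa_{c_3},\ \kappa\cdot z).
$$
Hence $N_1$ is itself a cohomogeneity-one manifold, under left multiplication by $\sph^3\x\sph^3$ on $(g,w)$. Its principal isotropy group is $\Delta Q$, and its singular isotropy groups are
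\begin{equation}\label{E:diagram}
\{(\kappa_{-3},\kappa)\mid\kappa\in K_-\}\quad\text{and}\quad\{(\kappa,\kappa)\mid\kappa\in K_+\}.
\end{equation}
This is the known diagram of a linear action on $\sph^7$ (cf.\ \cite{GWZ}), as will now be checked.

Let $\sph^3\x\sph^3$ act orthogonally on $\Hom_{\mathbb R}(\im\HH,\HH)$ by
$$
((g,w)\cdot f)(x)=w\,f(\bar wxw)\,\bar g .
$$
The sum $if(i)+jf(j)+kf(k)$ is unchanged if $i,j,k$ is replaced by another orthonormal basis. It therefore defines an equivariant surjection onto $\HH$, on which $(g,w)$ acts by $v\mapsto wv\bar g$. Let $V$ be its $8$-dimensional kernel, with unit sphere $\sph(V)$ and unit disk $\DD(V)$, and let $\rho$ be the action of the \emph{second} factor on $V$. For this factor, $\im\HH\otimes\HH$ has rotation numbers $3,3,1,1,1,1$ and $\HH$ has rotation numbers $1,1$. Thus
\begin{equation}\label{E:rot}
\rho\ \text{ has rotation numbers }\ 3,3,1,1 .
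\end{equation}

\begin{lem}\label{L:round}
The manifold $N_1$ is $(\sph^3\x\sph^3)$-equivariantly diffeomorphic to $\sph(V)$.
\end{lem}

\begin{proof}
For $0\le\lambda\le1$, define $f_\lambda\in V$ by
$$
f_\lambda(i)=-\lambda i,\qquad f_\lambda(j)=(1+\lambda)j,\qquad f_\lambda(k)=-k .
$$
If $(g,w)$ fixes $f_\lambda$, then conjugation by $w$ preserves the quadratic form
$$
|f_\lambda(x)|^2=\lambda^2x_1^2+(1+\lambda)^2x_2^2+x_3^2 .
$$
So $w\in K_-$ if $\lambda=0$, $w\in K_+$ if $\lambda=1$, and $w\in Q$ otherwise. Moreover, $w$ determines $g$, since the first factor acts freely on $V\setminus\{0\}$.

Conversely, $\Delta Q$ fixes every $f_\lambda$, and $(\kappa,\kappa)$ fixes $f_1$ for all $\kappa\in K_+$. Since $f_0(i)=0$ and $f_0(\zeta j)=\bar\zeta j$ for $\zeta\in\C$, the identity
$$
e^{i\theta}f_0(e^{-i\theta}\zeta je^{i\theta})\,e^{3i\theta}=e^{3i\theta}\bar\zeta j\,e^{3i\theta}=\bar\zeta j
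$$
shows that $(e^{-3i\theta},e^{i\theta})$ fixes $f_0$. The isotropy groups along the great-circle arc $f_\lambda/|f_\lambda|$ are therefore $\Delta Q$ in the interior, where the orbits have codimension one, and the groups \eqref{E:diagram} at the ends.

Finally, $\Delta Q$ fixes the arc, but fixes no non-zero vector in the Lie algebra $\im\HH\oplus\im\HH$, hence none tangent to an orbit. The arc is thus orthogonal to the orbits, and Subsection \ref{SS:cohom} applies.
\end{proof}

\subsection{The manifolds \texorpdfstring{$N_l$}{N} as twisted spheres}

\begin{prop}\label{P:twist}
Let $D$ be the unit disk in $\HH$. There is a tube $U=D\x\sph^3\subseteq\sph(V)$, independent of $l$, on which $\rho$ acts by left multiplication in the second factor, and such that $N_l$ is diffeomorphic to
$$
\Sigma_t=(\sph(V)\setminus\Int U)\cup_{\psi_t}(D\x\sph^3),\qquad \psi_t(x,v)=(x,x^tvx^{-t}),
$$
where $\psi_t$ maps $\partial U$ to $\partial D\x\sph^3$.
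\end{prop}

\begin{proof}
The half $N^-$ of $N_l$ belonging to $K_-$ does not depend on $l$. By \eqref{E:halves}, the other half $N_l^+$ is the bundle over $B_+$ associated to $E_l^+$ by conjugation. Thus a local section $b\mapsto[g,u,z]$ of $E_l^+$ gives the local trivialisation
$$
(b,v)\longmapsto[g,uv\bar u,z]
$$
of $N_l^+$.

The bundle $E_{1,1}$ has the global section $e_0[g,z]=[g,\bar g,z]$. It identifies $N_1^+$ with $B_+\x\sph^3$, and in this trivialisation $w=gy=vg$. Hence, under Lemma \ref{L:round}, $\rho$ acts by left multiplication on $v$. Embed $D$ in the interior of $B_+$ and put $U=D\x\sph^3\subseteq N_1^+$.

Now regard $e_0|_{B_-}$ as a section of $E_{1,l}$ over $B_-$. It extends to a smooth section $e$ over $\sph^4\setminus\Int D$, because $\sph^3$ is $2$-connected and the pair $(B_+\setminus\Int D,\partial B_+)$ has no cohomology in degrees above $3$. Since $e=e_0$ on $\partial B_+$, the section $e$ identifies the complement in $N_l$ of the fibres over $\Int D$ with
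$$
N^-\cup\big((B_+\setminus\Int D)\x\sph^3\big)=N_1\setminus\Int U .
$$
Choose a section $e'$ of $E_{1,l}$ over $D$. On $\partial D$ one has $e=e'\varphi$, where $\varphi:\partial D\to\sph^3$ is a clutching function for $E_{1,l}$. By Lemma \ref{L:euler}, its degree is $t$ for every $l$, provided that $D$ was embedded with the appropriate orientation. After a homotopy of $e$ near $\partial D$, it may be assumed that $\varphi(x)=x^t$. The trivialisations of $N_l^+$ given by $e$ and $e'$ then differ by $\psi_t$.
\end{proof}

\section{The Eells-Kuiper invariant of \texorpdfstring{$N_l$}{N}}\label{S:EK}

\subsection{A coboundary with two handles}

Let $D'$ and $\DD^4$ be further copies of $D$. The formula for $\psi_t$ makes sense for $v\in\DD^4$ and defines a disk bundle
$$
X_t=(D\x\DD^4)\cup_{\psi_t}(D'\x\DD^4)\longrightarrow D\cup D'=\sph^4 .
$$
Glue $X_t$ to $\DD(V)$ by identifying $D\x\sph^3\subseteq\partial X_t$ with $U$, and round the corners. The resulting $8$-manifold $W_t$ has boundary
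$$
\partial W_t=(\sph(V)\setminus\Int U)\cup_{\psi_t}(D'\x\sph^3)=\Sigma_t .
$$
It is built from $\DD(V)$ by attaching the two $4$-handles $D\x\DD^4$ and $D'\x\DD^4$ in turn. Therefore $W_t\simeq\sph^4\vee\sph^4$ is spin, and $\Sigma_t$ is simply connected.

The part $W'=\DD(V)\cup(D\x\DD^4)$ does not depend on $t$. If radial collars are used for the gluing, then $\sph^3$ acts smoothly on its interior, by $\rho$ on $\DD(V)$ and by left multiplication on $\DD^4$.

For $x\in\Int D$, let $v_x\in\sph(V)$ be the point $(x,1)\in U$, and let
$$
c_x:\HH\to V,\qquad c_x(rw)=r\,\rho(w)v_x\quad(r\ge0,\ w\in\sph^3),
$$
be the cone on its orbit. Then
$$
Y_x=c_x(\DD^4)\cup(\{x\}\x\DD^4)
$$
is a topological $4$-sphere in the interior of $W'$. These spheres are homotopic to one another and represent a class $Y\in H_4(W_t;\Z)$. Let $Z$ be the class of the zero section of $X_t$. It meets $Y_x$ transversally in the single point $(x,0)$. Orient $W'$, $Y$ and the hemisphere $D$ of the zero section, independently of $t$, so that $Y\cdot Z=1$.

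\begin{lem}\label{L:form}
The classes $Y,Z$ form a basis of $H_4(W_t;\Z)$ with intersection matrix
$$
A=\begin{pmatrix}9\eta&1\\1&0\end{pmatrix},
$$
where $\eta\in\{\pm1\}$ is independent of $t$. In particular, $\Sigma_t$ is a homotopy sphere.
\end{lem}

\begin{proof}
Conjugation fixes $1\in\HH$, so $X_t$ has a nowhere vanishing section and $Z\cdot Z=0$.

For $x\ne x'$, the spheres $Y_x$ and $Y_{x'}$ meet only at $0\in V$. Up to sign, $Y\cdot Y$ is therefore the local intersection number of the two cones, that is, the degree of
$$
F:\sph^7\subseteq\HH\oplus\HH\longrightarrow\sph(V),\qquad F(q,q')=\frac{c_x(q)-c_{x'}(q')}{|c_x(q)-c_{x'}(q')|}.
$$
This map is equivariant for the circle $\{e^{i\theta}\}$, acting by left multiplication on $\sph^7$ and by $\rho$ on $\sph(V)$. Such equivariant maps are the sections of a bundle over $\mathbf{CP}^3$ with fibre $\sph(V)$. Since the base has dimension $6$ and the fibre is $6$-connected, any two of them are homotopic. By \eqref{E:rot}, in suitable complex coordinates one such map is the normalisation of
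$$
(z_1,z_2,z_3,z_4)\longmapsto(z_1^3,z_2^3,z_3,z_4),
$$
which has degree $9$. So $Y\cdot Y=\pm9$, and the sign is determined within $W'$.

As $H_4(W_t;\Z)\cong\Z^2$ and $\det A=-1$, the classes $Y,Z$ are a basis and the intersection form is unimodular. Hence the simply connected manifold $\Sigma_t$ is a homology sphere, and so a homotopy sphere.
\end{proof}

\begin{lem}\label{L:pont}
There are signs $\alpha,\beta\in\{\pm1\}$, independent of $t$, such that
$$
\langle p_1(W_t),Y\rangle=18\alpha\quad\text{and}\quad\langle p_1(W_t),Z\rangle=4\beta t .
$$
\end{lem}

\begin{proof}
Along the zero section, $TW_t$ is stably isomorphic to the vector bundle underlying $X_t$. Its clutching function is the $t$-th pointwise power of the conjugation representation, whose only non-zero rotation number is $2$. The second formula now follows from \eqref{E:p1}.

Over the two hemispheres of $Y_0$, the bundle $TW'$ is trivialised by $T\DD(V)=\DD(V)\x V$ and by $T(D\x\DD^4)=(D\x\DD^4)\x(\HH\oplus\HH)$. Let $C(w):\HH\oplus\HH\to V$ be the transition map at the point $(0,w)\in U$ of the equator. The $\sph^3$ action on $W'$ is linear in both charts, so
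$$
C(w)=\rho(w)\circ C(1)\circ(\mathrm{id}\oplus L_w)^{-1},
$$
where $L_w$ denotes left multiplication by $w$. Identify $V$ with $\HH\oplus\HH$ by $C(1)$. Then \eqref{E:p1}, \eqref{E:rot} and additivity give
$$
\pm\langle p_1(W'),Y\rangle=(3^2+3^2+1^2+1^2)-(1^2+1^2)=18 .\qedhere
$$
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{T:B}]
The metrics are provided by Lemma \ref{L:curv}, and $M_l$ was treated in Proposition \ref{P:milnor}. By Proposition \ref{P:twist} and Lemma \ref{L:form}, $N_l\cong\partial W_t$ is a homotopy sphere. The matrix $A$ has signature $0$, and Lemma \ref{L:pont} gives
$$
p^TA^{-1}p=\begin{pmatrix}18\alpha&4\beta t\end{pmatrix}\begin{pmatrix}0&1\\1&-9\eta\end{pmatrix}\begin{pmatrix}18\alpha\\4\beta t\end{pmatrix}=-144\,\eta\,t(t+\ve),
$$
where $\ve=-\alpha\beta\eta$. By \eqref{E:mu}, $\mu(N_l)=\pm9t(t+\ve)/56$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
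As $l$ runs through the integers congruent to $1$ mod $4$, $|l|$ runs through all odd numbers $2n+1$, $n\ge0$, and $t=n(n+1)/2$.

The residue of $t$ mod $8$ depends only on $n$ mod $16$, and $n=0,\dots,7$ give the residues $0,1,3,6,2,7,5,4$. The residue of $t$ mod $7$ depends only on $n$ mod $7$, and $n=0,\dots,3$ give $0,1,3,6$. By the Chinese Remainder Theorem, $t$ can be given any residue mod $8$ together with any of the residues $0,1,3,6$ mod $7$.

Modulo $4$, each of $t(t-1)/2$ and $9t(t+\ve)/2$ depends only on $t$ mod $8$ and takes all four values. Modulo $7$, one has
$$
\frac{t(t-1)}2\equiv0,\,3,\,1\ \text{ for }\ t\equiv0,\,3,\,6,\qquad\text{and}\qquad\frac{9t(t+\ve)}2\equiv2\ \text{ for }\ t\equiv\ve .
$$
Both $t\equiv1$ and $t\equiv-1$ mod $7$ are available, so the value of $\ve$ is immaterial. The two expressions therefore attain every element of $\Z_{28}$ which is congruent to $0$, $1$, $2$ or $3$ mod $7$, and hence every element up to sign. By Theorems \ref{T:B} and \ref{T:EK}, every homotopy $7$-sphere is diffeomorphic to some $M_l$ or $N_l$, and Lemma \ref{L:curv} supplies the required metric and action.
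\end{proof}

\begin{rem}
For comparison, the formula of \cite[Cor.\ D]{GKS} specialises to
$$
\mu(N_l)=\frac{9(2t+1)^2-1}{2^5\cdot7}-\frac1{28}=\frac{9\,t(t+1)}{56},
$$
where the term $\frac1{28}$ is a generalised Dedekind sum. This agrees with Theorem \ref{T:B} for $\ve=1$.
\end{rem}

\end{document}
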